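\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}

\subjclass[2010]{05C65 (primary)}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Judicious $3$-partitions of $3$-uniform hypergraphs]{A short proof of the judicious $3$-partition theorem for $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spink and Tiba proved that the vertices of a $3$-uniform hypergraph with $m$ edges can be split into three parts, each meeting at least $\frac{19}{27}m-O(m^{6/7})$ edges, where the constant $\frac{19}{27}$ is optimal. Their proof rests on a long case analysis which is completed by computer. We give a short, self-contained proof, in which that analysis is replaced by a weighted average and one elementary quadratic inequality.
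\end{abstract}

\maketitle

\section{Introduction}
In a judicious partitioning problem, one looks for a vertex-partition of a hypergraph in which all of the parts do well at once. Here we want to split a $3$-uniform hypergraph with $m$ edges into three parts so that each of them meets many edges. Bollob\'as, Reed and Thomason \cite{BRT} showed that $\frac13(1-\frac1e)m$ edges per part can always be achieved. After work of Bollob\'as and Scott \cite{BS00}, this was raised to $0.6m$ by Haslegrave \cite{Has}, and to $0.65m-o(m)$ by Ma and Yu \cite{MY}. Spink and Tiba \cite{ST} then obtained $\frac{19}{27}m-O(m^{6/7})$, settling a case of a conjecture of Bollob\'as and Scott. Complete hypergraphs show that $\frac{19}{27}$ cannot be increased. For recent progress on higher uniformities, see Lin and Zeng \cite{LZ1,LZ2}.

We give a short proof of the theorem of Spink and Tiba, with an explicit error term.

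\begin{thm}\label{main}
If $\HH$ is a $3$-uniform hypergraph with $m$ edges, then there is a partition $V(\HH)=V_1\sqcup V_2\sqcup V_3$ in which every $V_i$ meets at least $\frac{19}{27}m-6m^{6/7}$ edges.
\end{thm}

We keep the two-stage framework of Bollob\'as and Scott \cite{BS97} and Ma and Yu \cite{MY}, which is also that of \cite{ST}. The set $V^{high}$ of vertices of large degree is partitioned first. Each vertex of $V^{low}=V(\HH)\setminus V^{high}$ is then sent to $V_i$ with probability $p_i$, independently. Few edges lie inside $V^{high}$, and the number of edges missed by a part is concentrated. So the whole difficulty is to find $p_1,p_2,p_3$ for which each part misses at most $\frac{8}{27}m$ of the other edges in expectation.

The first stage is as follows. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $G$ be the multigraph on $V^{high}$ which has an edge $e\cap V^{high}$ for each edge $e$ of $\HH$ with exactly two high vertices. Given a partition $V^{high}=V^{high}_1\sqcup V^{high}_2\sqcup V^{high}_3$, with empty parts allowed, let $x_i$ count the edges of $G$ inside $V^{high}_i$, and let $b_{ij}=b_{ji}$ count those between $V^{high}_i$ and $V^{high}_j$. Choose the partition to minimize $x_1+x_2+x_3$. Then
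\begin{equation}\label{cut}
b_{ij}\ge 2x_i\quad\text{and}\quad b_{ij}\ge \tfrac12x_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Indeed, a vertex of $V^{high}_i$ sends at least as many edges to $V^{high}_j$ as to its own part, since otherwise we could move it. Summing over $V^{high}_i$ gives the first inequality, which was used in \cite{MY}. For the second, which is due to \cite{ST}, merge $V^{high}_i$ with $V^{high}_j$, and split $V^{high}_k$ in two so as to cut at least half of its edges (a random split cuts half on average). This changes $x_1+x_2+x_3$ by at most $b_{ij}-\frac12x_k$, which must therefore be non-negative.

Our contribution is the passage from \eqref{cut} to the probabilities $p_i$. In \cite{ST} this is done by reducing to six systems of inequalities with twenty cases each, many of which are checked by computer. Instead, we average the three expectations, using the probabilities $p_i$ themselves as weights. This average, and the rescaling argument that extracts the $p_i$ from a bound on it, appear in Lin and Zeng \cite[Lemma 2.2]{LZ2}. There each part is seeded with a single vertex, on the way to a bound of about $0.41m$ for $r$-partitions of $r$-uniform hypergraphs. What is new here is that, for the partition above, the average yields the sharp constant. The edges with at most one high vertex are dealt with by the AM--GM inequality, and the edges of $G$ by the quadratic inequality of Lemma \ref{quad}.

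\section{The technical lemma and its reduction to a quadratic inequality}
In this section and the next, $x_1,x_2,x_3,b_{12},b_{13},b_{23}$ are any non-negative reals satisfying \eqref{cut}. We write
$$x=x_1+x_2+x_3,\qquad b=b_{12}+b_{13}+b_{23},\qquad B_i=b_{jk}+x_j+x_k.$$
In the application, $G$ has $b+x$ edges, of which $B_i$ miss $V^{high}_i$. A \emph{probability vector} is a triple of non-negative reals with sum $1$.

The following is the technical lemma of \cite{ST}, in homogeneous form. We prove it from scratch.

\begin{lem}\label{tech}
Let $a_1,a_2,a_3,c\ge0$ and $m\ge b+x+a_1+a_2+a_3+c$, and for $t\in[0,1]$ put
$$f_i(t)=(1-t)B_i+(1-t)^2(a_j+a_k)+(1-t)^3c.$$
Then some probability vector $(p_1,p_2,p_3)$ has $f_i(p_i)\le\frac{8}{27}m$ for $i=1,2,3$.
\end{lem}

We deduce it from an inequality in which the $a_i$ and $c$ do not appear. This inequality is proved in Section 3.

\begin{lem}\label{quad}
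Every probability vector $(p_1,p_2,p_3)$ satisfies
$$\sum_{i=1}^3p_i(1-p_i)B_i\le\frac{8}{27}(b+x).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{tech}]
By the AM--GM inequality, $t(1-t)^2\le\frac4{27}$ on $[0,1]$. Hence Lemma \ref{quad} gives, for every probability vector,
\begin{equation}\label{avg}
\begin{aligned}
\sum_{i=1}^3p_if_i(p_i)&\le\frac8{27}(b+x)+\frac4{27}\sum_{i=1}^3\big(a_j+a_k+(1-p_i)c\big)\\
&=\frac8{27}(b+x+a_1+a_2+a_3+c)\le\frac8{27}m.
\end{aligned}
\end{equation}
Each $f_i$ is continuous and non-increasing with $f_i(1)=0$, so there is a least $t_i\in[0,1]$ with $f_i(t_i)\le\frac8{27}m$. Suppose that $s=t_1+t_2+t_3>1$, and take $p_i=t_i/s$. Whenever $p_i>0$ we have $p_i<t_i$, and so $f_i(p_i)>\frac8{27}m$. This contradicts \eqref{avg}. Thus $s\le1$, and any probability vector with $p_i\ge t_i$ for all $i$ is as required.
\end{proof}

\section{The quadratic inequality}
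We now prove Lemma \ref{quad}. Put
$$z_i=8-27p_i(1-p_i)=\tfrac54+27\big(p_i-\tfrac12\big)^2>0.$$
As $B_1+B_2+B_3=b+2x$, the lemma is equivalent to
$$z_1B_1+z_2B_2+z_3B_3\ge8x.$$
Since $\sum p_i^2\ge\frac13$, and since $p_2-\frac12$ and $p_3-\frac12$ add up to $-p_1$, we have
\begin{equation}\label{z}
z_1+z_2+z_3\ge6,\qquad z_2+z_3\ge\tfrac52+\tfrac{27}2p_1^2.
\end{equation}
By symmetry assume that $x_1\ge x_2\ge x_3$. Then \eqref{cut} gives
\begin{equation}\label{B}
B_1\ge3x_2+x_3,\qquad B_1\ge\tfrac12x_1,\qquad \min(B_2,B_3)\ge3x_1+x_3.
\end{equation}

\textbf{Case 1: $p_1\ge\frac19$.} Here $z_2+z_3\ge\frac83$, so \eqref{z} and \eqref{B} give
\begin{align*}
\sum_{i=1}^3 z_iB_i&\ge(z_1+z_2+z_3)(3x_2+x_3)+3(z_2+z_3)(x_1-x_2)\\
&\ge6(3x_2+x_3)+8(x_1-x_2)=8x+2(x_2-x_3)\ge8x.
\end{align*}

\textbf{Case 2: $p_1<\frac19$.} Here $z_1\ge8-27p_1>5$, so \eqref{z} and \eqref{B} give
\begin{align*}
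\sum_{i=1}^3 z_iB_i&\ge4B_1+B_1+\tfrac52\cdot3x_1\\
&\ge4(3x_2+x_3)+\tfrac12x_1+\tfrac{15}2x_1=8x+4(x_2-x_3)\ge8x.
\end{align*}
This proves Lemma \ref{quad}, and with it Lemma \ref{tech}.\qed

\section{Proof of Theorem \ref{main}}
We may assume that $m\ge1$. Let $V^{high}$ be the set of vertices of degree greater than $m^{5/7}$. The degrees sum to $3m$, so $|V^{high}|\le3m^{2/7}$, and at most $\frac16(3m^{2/7})^3=\frac92m^{6/7}$ edges lie inside $V^{high}$. Let $E$ be the set of all other edges.

Partition $V^{high}$ as in the introduction, so that \eqref{cut} holds. Let $a_i$ count the edges which have exactly one high vertex, lying in $V^{high}_i$, and let $c$ count the edges with no high vertex. Then $b+x+a_1+a_2+a_3+c=|E|\le m$, so Lemma \ref{tech} supplies a probability vector $(p_1,p_2,p_3)$. Extend the sets $V^{high}_i$ to a partition $V_1\sqcup V_2\sqcup V_3$ by independently sending each low vertex to $V_i$ with probability $p_i$.

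Let $X_i$ be the number of edges of $E$ which miss $V_i$. An edge which misses $V^{high}_i$ and has $\ell$ low vertices misses $V_i$ with probability $(1-p_i)^\ell$. For $\ell=1,2,3$ there are respectively $B_i$, $a_j+a_k$ and $c$ such edges, so
$$\EE X_i=f_i(p_i)\le\tfrac8{27}m.$$

Now $X_i$ is a sum of indicator variables, one for each edge of $E$. Two of these are independent if their edges share no low vertex, and in any case have covariance at most $\frac14$. The number of ordered pairs of edges, equal or not, which share a low vertex is at most $\sum_{v\in V^{low}}d(v)^2\le3m^{12/7}$. Therefore
$$\EE\sum_{i=1}^3(X_i-\EE X_i)^2=\sum_{i=1}^3\Var X_i\le\tfrac94m^{12/7},$$
and some outcome has $X_i\le\frac8{27}m+\frac32m^{6/7}$ for all three $i$. Counting also the edges inside $V^{high}$, each part of this partition misses at most $\frac8{27}m+6m^{6/7}$ edges of $\HH$.\qed

\begin{rem*}
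The error term improves if we replace the variance estimate by a rounding lemma of Lin and Zeng \cite[Lemma 2.1]{LZ2}. Let $g_1,g_2,g_3$ be monotone submodular functions on the subsets of a finite set $W$, with $g_i(\emptyset)=0$, and let $R_1\sqcup R_2\sqcup R_3$ be a random partition of $W$ whose elements are placed independently. Their lemma gives a partition $W=W_1\sqcup W_2\sqcup W_3$ with $g_i(W_i)\ge\EE g_i(R_i)-\max_{w\in W}g_i(\{w\})$ for each $i$. Use the degree threshold $m^{3/4}$, so that at most $\frac92m^{3/4}$ edges lie inside $V^{high}$. Take $W=V^{low}$ with the random partition above, and let $g_i(S)$ count the edges which meet $S$ and miss $V^{high}_i$. Then $g_i(\{w\})\le m^{3/4}$, so each part $V^{high}_i\cup W_i$ meets at least $\frac{19}{27}m-\frac{11}2m^{3/4}$ edges.
\end{rem*}

\begin{thebibliography}{9}

\bibitem{BRT}
B. Bollob\'as, B. Reed and A. Thomason, \emph{An extremal function for the achromatic number}, in Graph Structure Theory, Contemp. Math. \textbf{147}, Amer. Math. Soc., 1993, 161--165.

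\bibitem{BS97}
B. Bollob\'as and A. D. Scott, \emph{Judicious partitions of hypergraphs}, J. Combin. Theory Ser. A \textbf{78} (1997), 15--31.

\bibitem{BS00}
B. Bollob\'as and A. D. Scott, \emph{Judicious partitions of $3$-uniform hypergraphs}, European J. Combin. \textbf{21} (2000), 289--300.

\bibitem{Has}
J. Haslegrave, \emph{The Bollob\'as--Thomason conjecture for $3$-uniform hypergraphs}, Combinatorica \textbf{32} (2012), 451--471.

\bibitem{LZ1}
S. Lin and Q. Zeng, \emph{On several judicious partitioning problems of graphs and hypergraphs}, arXiv:2610.19800 (2026).

\bibitem{LZ2}
S. Lin and Q. Zeng, \emph{Judicious $r$-partitions of $r$-uniform hypergraphs}, arXiv:2611.13660 (2026).

\bibitem{MY}
J. Ma and X. Yu, \emph{Partitioning $3$-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{102} (2012), 212--232.

\bibitem{ST}
H. Spink and M. Tiba, \emph{Judiciously $3$-partitioning $3$-uniform hypergraphs}, Random Structures Algorithms \textbf{56} (2020); arXiv:1810.01731.

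\end{thebibliography}

\end{document}
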